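\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Roman{introthm}}
\newtheorem*{slogan}{Slogan}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defi*}{Definition}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\FunEx}{\operatorname{Fun}^{\mathrm{ex}}}
\DeclareMathOperator{\Kth}{K}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Lace}{Lace}
\DeclareMathOperator{\End}{End}
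\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

\title{A Short Proof of the Theorem of the Heart for Heart Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Saunier's theorem that a stable $\infty$-category with a bounded heart structure has the same K-theory as its heart. The K-theoretic input is Quillen's resolution theorem for exact $\infty$-categories. We obtain it from one bisimplicial space with two projections: the first is split, and the fibers of the second are categories of resolutions. The Q-construction, Theorem A, additivity and localization are not needed. We also identify the stable envelope of the heart by a direct Kan extension argument, and recover the theorem of the heart for the K-theory of endomorphisms with coefficients.
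\end{abstract}

\tableofcontents

\vspace{2em}

Quillen's resolution theorem \cite[Theorem 3]{Qui73} gives two conditions under which an extension-closed subcategory $\Acal$ of an exact category $\Bcal$ has the same K-theory as $\Bcal$. Admissible subobjects of objects of $\Acal$ should lie in $\Acal$, and each object of $\Bcal$ should be an admissible quotient of an object of $\Acal$. Saunier \cite{Sau23} extended this result to the exact $\infty$-categories of Barwick \cite{Bar15}. He then showed that it explains the theorem of the heart for weight structures, proved earlier by Hebestreit and Steimle \cite{HS21}. His argument works without the orthogonality axiom of a weight structure, in the following generality.

\begin{defi*}
A \emph{heart structure} on a stable category $\Ccal$ consists of two full subcategories $\Ccal_{\geq0}$ and $\Ccal_{\leq0}$ such that:
\begin{itemize}
\item both are closed under extensions, the first under finite colimits and the second under finite limits;
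\item each object of $\Ccal$ is the cofiber of a map from an object of $\Ccal_{\geq0}$ to an object of $\Ccal_{\leq0}$.
\end{itemize}
Put $\Ccal_{\geq a}=\Sigma^a\Ccal_{\geq0}$, $\Ccal_{\leq b}=\Sigma^b\Ccal_{\leq0}$ and $\Ccal_{[a,b]}=\Ccal_{\geq a}\cap\Ccal_{\leq b}$. The structure is \emph{bounded} if each object lies in some $\Ccal_{[-n,n]}$. Its \emph{heart} is $\Ccal^\heartsuit=\Ccal_{[0,0]}$, with the exact sequences inherited from $\Ccal$. An exact category that arises as a heart is called \emph{stably-exact}.
\end{defi*}

This article gives a new proof of the following two theorems of \cite{Sau23}.

\begin{introthm}[Theorem of the heart]\label{IntroHeart}
For every stable category $\Ccal$ with a bounded heart structure, the map $\Kth(\Ccal^\heartsuit)\to\Kth(\Ccal)$ is an equivalence. For every stably-exact category $\Ecal$, the map $\Kth(\Ecal)\to\Kth(\Stab(\Ecal))$ induced by the stable envelope is an equivalence.
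\end{introthm}

\begin{introthm}[Theorem of the heart for endomorphisms]\label{IntroEnd}
For every stable category $\Ccal$ with a bounded weight structure, the map $\Kth(\End(\Ccal^\heartsuit))\to\Kth(\End(\Ccal))$ is an equivalence. The same holds for a bounded heart structure and endomorphisms with coefficients in a weighted bimodule.
\end{introthm}

The difficulty lies in the resolution theorem, and the proofs of it that we know follow one of two routes. The first is Quillen's, which is the one taken in \cite{Sau23}. It inserts a third category between $Q(\Acal)$ and $Q(\Bcal)$ and applies Theorem A to both resulting functors. Each of the two families of comma categories is retracted onto smaller categories by means of an adjoint, and these are then contracted. For $\infty$-categories, the adjoints come from a factorization system on the category of spans.

The second route starts from a fibration theorem. For exact $1$-categories, Grayson \cite{Gra87} builds on the fibration sequence of a dominant functor. Staffeldt \cite{Sta89} builds on Waldhausen's relative sequence \cite{Wal85}, and hence on additivity. Most recently, Harpaz and Marlowe \cite{HM26} proved a localization theorem for exact $\infty$-categories and deduced from it a new proof of the passage to the heart. Their method also applies to invariants other than K-theory, which we do not consider. Saunier and Winges \cite{SW26} have extended the second statement of Theorem~\ref{IntroHeart} to all exact categories, taking the first statement as an input.

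Our proof works directly with the $S_\bullet$-construction and can be summarized as follows.

\begin{slogan}
To resolve a filtered object it is enough to resolve its total object, and this is a contractible choice.
\end{slogan}

Let $T_{p,q}$ be the space of $q$-step filtered objects of $\Bcal$ together with a chain of $p+1$ resolutions of the total object. It maps to $S_q\Bcal$ by forgetting the chain, and to $S_p\Acal$ by taking the fibers of the maps in the chain. The map to $S_p\Acal$ has an extra degeneracy, for purely formal reasons. The fibers of the map to $S_q\Bcal$ are the nerves of the categories of resolutions. So the only category left to contract is that of the resolutions of one object. There is no intermediate span category, no factorization system, no adjoint retraction and no fibration theorem.

The first statement of Theorem~\ref{IntroHeart} is proved by Section~\ref{SecResolution}, Lemma~\ref{Windows} and the few lines of Theorem~\ref{Heart}. The second statement also requires the stable envelope of the heart, which we find in Section~\ref{SecEnvelope}. There, the remark that base change is a right adjoint replaces the construction of an inverse functor from categories of exact sequences in \cite[Lemma 2.7]{Sau23}.

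Several of the ideas are borrowed. Contracting a category of resolutions by fiber product with a fixed resolution is Quillen's device. The comparison of two spans that ends the proof of Theorem~\ref{Resolution} is modeled on his proof of Theorem A. Bisimplicial objects built from concatenated filtrations appear in the work of Gillet--Grayson \cite{GG87} and McCarthy \cite{McC93}. The filtration by the $\Ccal_{[a,b]}$, the pasting step in Lemma~\ref{Kan} and the heart structure on endomorphisms are Saunier's. We reprove these, and no result of \cite{Sau23} is assumed. What is new, to our knowledge, is the use of $T$, which makes half of the resolution theorem formal, and the first step of Lemma~\ref{Kan}.

\vspace{1em}

\noindent\textbf{Conventions.} Category means $\infty$-category, and categories are small, apart from $\Ind$-completions. An exact sequence in a stable category is a fiber sequence, viewed as a bicartesian square with a zero corner. The letter $\Kth$ denotes connective K-theory, so equivalences can be checked on underlying spaces. Mapping spaces are written $\Map$ and mapping spectra $\map$.

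\section{The resolution theorem for exact categories}\label{SecResolution}

In this section we prove the resolution theorem inside a fixed stable category $\Ccal$. By an \emph{exact subcategory} we mean a full subcategory $\Ecal\subset\Ccal$ that contains the zero objects and is closed under extensions. Its exact sequences are those of $\Ccal$ whose three terms lie in $\Ecal$. Hearts are of this form by definition. In fact every exact category is of this form, with $\Ccal$ its stable envelope \cite{Kle22}, so Theorem~\ref{Resolution} is the general resolution theorem. We will not need this fact.

\begin{defi}\label{Resolving}
Let $\Acal\subset\Bcal$ be exact subcategories of $\Ccal$. A \emph{resolution} of $Y\in\Bcal$ is a map $P\to Y$ such that $P$ and the fiber both lie in $\Acal$. The inclusion is \emph{resolving} if:
\begin{itemize}
\item[(i)] whenever $X\to P\to Z$ is exact in $\Bcal$ and $P\in\Acal$, also $X\in\Acal$;
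\item[(ii)] each object of $\Bcal$ has a resolution.
\end{itemize}
It is \emph{op-resolving} if $\Acal^\op\subset\Bcal^\op$ is resolving in $\Ccal^\op$.
\end{defi}

Condition (i) will be used only through the following observation.

\begin{lmm}\label{Quotient}
Let $\Acal\subset\Bcal$ be resolving and let $X\to Y\to Z$ be exact in $\Bcal$. If $P\to Y$ is a resolution, then so is $P\to Z$.
\end{lmm}
\begin{proof}
The fiber of $P\to Z$ is an extension of $X$ by the fiber of $P\to Y$. It therefore lies in $\Bcal$, and hence in $\Acal$ by (i).
\end{proof}

For an exact subcategory $\Ecal$, let $S_n\Ecal$ be the space of diagrams $(X_{ij})_{0\leq i\leq j\leq n}$ in $\Ecal$ in which each $X_{ii}$ is zero and each $X_{ij}\to X_{ik}\to X_{jk}$ is exact. It is a union of components of $S_n\Ccal$. The K-theory space of $\Ecal$ is $\Omega|S_\bullet\Ecal|$; this agrees with the definition by the Q-construction \cite[Theorem 3.10]{Bar13}. We use three standard facts.
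\begin{itemize}
\item[(a)] Passing to the last column identifies $S_n\Ccal$ with the space of chains $X_{0n}\to\dots\to X_{nn}$ in $\Ccal$ that end in a zero object. The entry $X_{ij}$ is the fiber of $X_{in}\to X_{jn}$. This is \cite[Lemma 1.2.2.4]{HA} applied to $\Ccal^\op$.
\item[(b)] An augmented simplicial space is a colimit diagram if it is split \cite[Lemma 6.1.3.16]{HTT}. Here \emph{split} means that it extends to the category of ordinals $\{-\infty\}\cup[q]$, $q\geq-1$, and monotone maps preserving $-\infty$.
\item[(c)] The nerve $[p]\mapsto\Map([p],\Rcal)$ of a category $\Rcal$ realizes to the classifying space $|\Rcal|$. For a simplicial space over a constant base, realization commutes with taking fibers.
\end{itemize}

\begin{thm}[Resolution theorem]\label{Resolution}
If $\Acal\subset\Bcal$ is resolving, then $|S_\bullet\Acal|\to|S_\bullet\Bcal|$ is an equivalence.
\end{thm}
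\begin{proof}
Regard $[p+1+q]$ as the concatenation $[p]\star[q]$, and put
$$
T_{p,q}=\{X\in S_{p+1+q}\Bcal \mid X_{ij}\in\Acal\text{ whenever } i\leq p\}.
$$
This is a bisimplicial space, and restriction to the two blocks gives maps
$$
S_p\Acal\xleftarrow{\ \lambda\ }T_{p,q}\xrightarrow{\ \rho\ }S_q\Bcal .
$$
We show that both become equivalences after realization.

\medskip
\emph{The map $\lambda$.} Fix $p$ and allow $q=-1$, so that $T_{p,-1}=S_p\Acal$. Every monotone map $[p]\star[q']\to[p]\star[q]$ that is the identity on $[p]$ carries $T_{p,q}$ into $T_{p,q'}$, because it does not move the indices $i\leq p$. These maps form the category described in (b), with the vertex $p$ in the role of $-\infty$. Hence $|T_{p,\bullet}|\to S_p\Acal$ is an equivalence.

\medskip
\emph{The map $\rho$.} Call a map of $\Ccal$ \emph{admissible} if its fiber lies in $\Acal$. Admissible maps are closed under base change, and under composition because $\Acal$ is closed under extensions. Fix $y\in S_q\Bcal$ and put $Y=y_{0q}$. Let $\Rcal\subset\Ccal_{/Y}$ be the subcategory whose objects are the resolutions of $Y$ and whose morphisms are the admissible maps.

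By (a), an extension of $y$ to a point of $S_{p+1+q}\Ccal$ is the same, naturally in $[p]$, as an extension of its last column to the left:
$$
P_0\to\dots\to P_p\to Y=y_{0q}\to y_{1q}\to\dots\to y_{qq}=0 .
$$
In other words, it is a chain $P_0\to\dots\to P_p$ in $\Ccal_{/Y}$. It lies in $T_{p,q}$ exactly when all the maps $P_i\to P_j$ and $P_i\to y_{kq}$ are admissible. For $k=0$ and $k=q$, the second condition says that $P_i\to Y$ is a resolution. It then holds for all $k$, by Lemma~\ref{Quotient} applied to $y_{0k}\to Y\to y_{kq}$. So the fiber of $T_{\bullet,q}\to S_q\Bcal$ over $y$ is the nerve of $\Rcal$.

Choose $Q\in\Rcal$, using (ii). For $P\in\Rcal$, both projections
$$
P\longleftarrow P\times_YQ\longrightarrow Q
$$
are admissible by base change, and so $P\times_YQ\in\Rcal$ by composition. The functor $-\times_YQ$ also preserves admissible maps. The projections are therefore natural transformations of endofunctors of $\Rcal$, linking the identity to a constant functor. Thus $|\Rcal|$ is contractible, and $|T_{\bullet,q}|\to S_q\Bcal$ is an equivalence by (c).

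\medskip
\emph{Conclusion.} Let $T'\subset T$ be the same construction for the resolving inclusion $\Acal\subset\Acal$. In the commutative diagram
$$
\begin{tikzcd}
{|S_\bullet\Acal|}\arrow[d,equal] & {|T'|}\arrow[l,"\lambda"']\arrow[r,"\rho"]\arrow[d] & {|S_\bullet\Acal|}\arrow[d]\\
{|S_\bullet\Acal|} & {|T|}\arrow[l,"\lambda"']\arrow[r,"\rho"] & {|S_\bullet\Bcal|}
\end{tikzcd}
$$
all horizontal maps are equivalences. Hence so are the middle and the right vertical maps.
\end{proof}

\begin{rmq}\label{Dual}
The theorem also holds for op-resolving inclusions. Indeed, reindexing by $(i,j)\mapsto(n-j,n-i)$ identifies $S_\bullet(\Ecal^\op)$, naturally in $\Ecal$, with $S_\bullet\Ecal$ precomposed with the order-reversing automorphism of $\Delta$. This does not change the realization.
\end{rmq}

\section{Heart structures and stable envelopes}

\subsection{Generalities on bounded objects}

Let $\Ccal$ be a stable category with a heart structure, not necessarily bounded. The closure axioms give $\Ccal_{\geq a+1}\subset\Ccal_{\geq a}$ and $\Ccal_{\leq b}\subset\Ccal_{\leq b+1}$, and they show that each $\Ccal_{[a,b]}$ is an exact subcategory. The union $\Ccal^\bd=\bigcup_n\Ccal_{[-n,n]}$ is closed under shifts and extensions, so it is a stable subcategory.

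The axioms are self-dual. Indeed, if $\Sigma Z$ is the cofiber of a map from $\Ccal_{\geq0}$ to $\Ccal_{\leq0}$, then $Z$ is the fiber of that map. Exchanging the two subcategories therefore defines a heart structure on $\Ccal^\op$, with $(\Ccal^\op)_{[-b,-a]}=(\Ccal_{[a,b]})^\op$.

\begin{lmm}\label{Windows}
For $a\leq b$, the inclusion $\Ccal_{[a,b]}\subset\Ccal_{[a,b+1]}$ is resolving and the inclusion $\Ccal_{[a,b]}\subset\Ccal_{[a-1,b]}$ is op-resolving.
\end{lmm}
\begin{proof}
By duality it is enough to treat the first inclusion. Suppose $X\to P\to Z$ is exact with $P\in\Ccal_{\leq b}$ and $Z\in\Ccal_{\leq b+1}$. Then $X$ is an extension of $P$ by $\Omega Z$, so $X\in\Ccal_{\leq b}$. This proves (i).

Now let $Z\in\Ccal_{[a,b+1]}$. Writing $\Sigma^{-b}Z$ as a cofiber and shifting back, we get an exact sequence $X\to P\to Z$ with $X\in\Ccal_{\geq b}\subset\Ccal_{\geq a}$ and $P\in\Ccal_{\leq b}$. We have just seen that $X\in\Ccal_{\leq b}$, and $P\in\Ccal_{\geq a}$ by closure under extensions. This proves (ii).
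\end{proof}

Thus $\Ccal^\bd$ is the union of a chain of inclusions that are alternately resolving and op-resolving:
\begin{equation}\label{Chain}
\Ccal^\heartsuit=\Ccal_{[0,0]}\subset\Ccal_{[0,1]}\subset\Ccal_{[-1,1]}\subset\Ccal_{[-1,2]}\subset\Ccal_{[-2,2]}\subset\cdots .
\end{equation}

\subsection{On the stable envelope of a heart}\label{SecEnvelope}

This subsection is needed only for the second statement of Theorem~\ref{IntroHeart}. Write $\FunEx$ for the category of functors that preserve zero objects and exact sequences. A \emph{stable envelope} of an exact category $\Ecal$ is an exact functor $\Ecal\to\Stab(\Ecal)$ to a stable category such that $\FunEx(\Stab(\Ecal),\Dcal)\to\FunEx(\Ecal,\Dcal)$ is an equivalence for all stable $\Dcal$. Other approaches to the next lemma go through Keller's criterion \cite{SW26} or through sheaves \cite{NW25}.

\begin{lmm}\label{Kan}
Let $\Acal\subset\Bcal$ be resolving or op-resolving, and let $\Dcal$ be stable. Then the restriction functor $\FunEx(\Bcal,\Dcal)\to\FunEx(\Acal,\Dcal)$ is an equivalence.
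\end{lmm}
\begin{proof}
Passing to opposite categories if necessary, we may assume that the inclusion is resolving. Let $F:\Acal\to\Dcal$ be exact, and let $\bar F:\Bcal\to\Ind\Dcal$ be its left Kan extension. Thus $\bar F(Y)=\colim_{A\in\Acal_{/Y}}F(A)$, and $\bar F$ restricts to $F$ on $\Acal$.

Let $P\to Y$ be a resolution with fiber $N$. Base change gives a map of exact sequences
$$
\begin{tikzcd}
N\arrow[r]\arrow[d,equal] & A\times_YP\arrow[r]\arrow[d] & A\arrow[d]\\
N\arrow[r] & P\arrow[r] & Y
\end{tikzcd}
$$
which is functorial in $A\in\Acal_{/Y}$ and whose top row lies in $\Acal$. Apply $\bar F$ and take the colimit of the top row over $A$. The top row stays exact, and the three vertical maps become equivalences:
\begin{itemize}
\item the left one, because $\Acal_{/Y}$ has an initial object and so is weakly contractible;
\item the middle one, because $-\times_YP:\Acal_{/Y}\to\Acal_{/P}$ is right adjoint to composition with $P\to Y$, and right adjoints are cofinal;
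\item the right one, by the formula for $\bar F(Y)$.
\end{itemize}
So $\bar F$ sends $N\to P\to Y$ to an exact sequence. By (ii), it follows that $\bar F$ takes values in $\Dcal$.

Next let $X\to Y\to Z$ be exact in $\Bcal$. Choose a resolution $P\to Y$ and form the cartesian squares
$$
\begin{tikzcd}[row sep=small]
N\arrow[r]\arrow[d] & P'\arrow[r]\arrow[d] & P\arrow[d]\\
0\arrow[r] & X\arrow[r]\arrow[d] & Y\arrow[d]\\
 & 0\arrow[r] & Z .
\end{tikzcd}
$$
By Lemma~\ref{Quotient}, $P'\in\Acal$. So the top left square, the top rectangle and the right rectangle are resolutions of $X$, $Y$ and $Z$, and $\bar F$ sends them to pushouts. By pasting, it does the same to the top right square, and then to the bottom square. Hence $\bar F$ is exact.

Thus $F\mapsto\bar F$ is a left adjoint of restriction on exact functors, with invertible unit. Restriction is conservative by (ii), so it is an equivalence.
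\end{proof}

\begin{prop}\label{Envelope}
For any heart structure on $\Ccal$, the inclusion $\Ccal^\heartsuit\subset\Ccal^\bd$ is a stable envelope.
\end{prop}
\begin{proof}
Each exact sequence of $\Ccal^\bd$ lies in some term of the chain \eqref{Chain}. So $\FunEx(\Ccal^\bd,\Dcal)$ is the limit of the tower obtained by applying $\FunEx(-,\Dcal)$ to this chain. All maps in the tower are equivalences by Lemma~\ref{Kan}.
\end{proof}

\begin{rmq}
This also recovers the full faithfulness of $\Ccal\mapsto\Ccal^\heartsuit$ on bounded heart structures \cite[Corollary 2.10]{Sau23}. By the proposition, exact functors $\Ccal^\heartsuit\to\Dcal^\heartsuit$ are the same as exact functors $\Ccal\to\Dcal$ that preserve hearts. Such a functor preserves both halves of the structure, since by Lemma~\ref{Windows} the heart generates $\Ccal_{\geq0}$ under cofibers and $\Ccal_{\leq0}$ under fibers.
\end{rmq}

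\section{Theorems of the heart}

\subsection{The theorem for heart structures}

We can now prove Theorem~\ref{IntroHeart}.

\begin{thm}\label{Heart}
For any heart structure on $\Ccal$, the map $\Kth(\Ccal^\heartsuit)\to\Kth(\Ccal^\bd)$ is an equivalence. In particular, $\Kth(\Ccal^\heartsuit)\to\Kth(\Ccal)$ is an equivalence when the structure is bounded.
\end{thm}
\begin{proof}
A point of $S_n\Ccal^\bd$ involves finitely many objects, so $S_n\Ccal^\bd$ is the increasing union of the subspaces $S_n\Ccal_{[a,b]}$ along the chain \eqref{Chain}. Hence $|S_\bullet\Ccal^\bd|$ is the colimit of the spaces $|S_\bullet\Ccal_{[a,b]}|$. All transition maps are equivalences, by Theorem~\ref{Resolution} and Remark~\ref{Dual}.
\end{proof}

\begin{cor}
If $\Ecal$ is stably-exact, then $\Kth(\Ecal)\to\Kth(\Stab(\Ecal))$ is an equivalence.
\end{cor}
\begin{proof}
Write $\Ecal=\Ccal^\heartsuit$. By Proposition~\ref{Envelope}, the map in question is that of Theorem~\ref{Heart}.
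\end{proof}

\subsection{The theorem for endomorphisms with coefficients}

It remains to deduce Theorem~\ref{IntroEnd}, for which we follow \cite[Section 3.2]{Sau23}. A \emph{bimodule} over a stable category $\Ccal$ is an exact functor $M:\Ccal\to\Ind\Ccal$. Let $\Lace(\Ccal,M)$ be the lax equalizer of the Yoneda embedding and $M$. Its objects are pairs $(X,f:X\to M(X))$. A morphism $(X,f)\to(Z,h)$ is a map $u:X\to Z$ together with a homotopy $hu\simeq M(u)f$. This category is stable, and the forgetful functor to $\Ccal$ is exact \cite[Proposition II.1.5]{NS18}. For a full subcategory $\Ecal\subset\Ccal$, we write $\Lace(\Ecal,M)$ for its preimage.

Given a heart structure on $\Ccal$, the bimodule $M$ is \emph{weighted} if $\map(X,M(Y))$ is connective for all $X\in\Ccal_{\leq0}$ and $Y\in\Ccal_{\geq0}$.

\begin{thm}
If $\Ccal$ has a bounded heart structure and $M$ is weighted, then
$$
\Kth(\Lace(\Ccal^\heartsuit,M))\longrightarrow\Kth(\Lace(\Ccal,M))
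$$
is an equivalence.
\end{thm}
\begin{proof}
By Theorem~\ref{Heart}, it suffices to check that $\Lace(\Ccal_{\geq0},M)$ and $\Lace(\Ccal_{\leq0},M)$ form a bounded heart structure. The closure properties and boundedness are inherited along the exact forgetful functor.

Given $(Z,h)$, choose an exact sequence $Y\to X\xrightarrow{u}Z$ with $Y\in\Ccal_{\geq0}$ and $X\in\Ccal_{\leq0}$. The obstruction to lifting $hu:X\to M(Z)$ through $M(u)$ lies in $\pi_0\map(X,\Sigma M(Y))$, which vanishes because $M$ is weighted. A lift $f$, with its homotopy, promotes $u$ to a morphism $(X,f)\to(Z,h)$. The fiber of this morphism lies over $Y$, which gives the required presentation of $(Z,h)$ as a cofiber.
\end{proof}

Finally, a weight structure is a heart structure \cite[Lemma 3.1.2]{HS21}, and its orthogonality axiom says that the Yoneda embedding is weighted. For this bimodule $\Lace$ is $\End$, which completes the proof of Theorem~\ref{IntroEnd}.

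\small
\begin{thebibliography}{McC93}

\bibitem[Bar13]{Bar13}
C.~Barwick. On the Q construction for exact quasicategories. Preprint, 2013.

\bibitem[Bar15]{Bar15}
C.~Barwick. On exact $\infty$-categories and the theorem of the heart. \emph{Compos. Math.} 151 (2015), 2160--2186.

\bibitem[GG87]{GG87}
H.~Gillet and D.~R.~Grayson. The loop space of the Q-construction. \emph{Illinois J. Math.} 31 (1987), 574--597.

\bibitem[Gra87]{Gra87}
D.~R.~Grayson. Exact sequences in algebraic K-theory. \emph{Illinois J. Math.} 31 (1987), 598--617.

\bibitem[HM26]{HM26}
Y.~Harpaz and D.~Marlowe. Keller sequences of exact $\infty$-categories. arXiv:2609.01473, 2026.

\bibitem[HS21]{HS21}
F.~Hebestreit and W.~Steimle, with an appendix by Y.~Harpaz. Stable moduli spaces of hermitian forms. Preprint, 2021.

\bibitem[Kle22]{Kle22}
J.~Klemenc. The stable hull of an exact $\infty$-category. \emph{Homology Homotopy Appl.} 24 (2022), 195--220.

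\bibitem[Lur09]{HTT}
J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.

\bibitem[Lur17]{HA}
J.~Lurie. \emph{Higher Algebra}. 2017.

\bibitem[McC93]{McC93}
R.~McCarthy. On fundamental theorems of algebraic K-theory. \emph{Topology} 32 (1993), 325--328.

\bibitem[NS18]{NS18}
T.~Nikolaus and P.~Scholze. On topological cyclic homology. \emph{Acta Math.} 221 (2018), 203--409.

\bibitem[NW25]{NW25}
M.~Nielsen and C.~Winges. The presentable stable envelope of an exact category. arXiv:2506.02598, 2025.

\bibitem[Qui73]{Qui73}
D.~Quillen. Higher algebraic K-theory: I. In \emph{Algebraic K-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[Sau23]{Sau23}
V.~Saunier. A theorem of the heart for the K-theory of endomorphisms. arXiv:2311.13836, 2023.

\bibitem[Sta89]{Sta89}
R.~E.~Staffeldt. On fundamental theorems of algebraic K-theory. \emph{K-Theory} 2 (1989), 511--532.

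\bibitem[SW26]{SW26}
V.~Saunier and C.~Winges. On exact categories and their stable envelopes. \emph{Math. Z.} 312 (2026), article 28.

\bibitem[Wal85]{Wal85}
F.~Waldhausen. Algebraic K-theory of spaces. In \emph{Algebraic and Geometric Topology}, Lecture Notes in Math. 1126, Springer, 1985, 318--419.

\end{thebibliography}

\end{document}
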